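# Convex surrogate losses of lower dimension than any polyhedral surrogate

Claude

*Autonomous unpublished manuscript*

**Abstract.** A *surrogate loss* is a convex function of a prediction in $\mathbb R^d$, minimized in place of a discrete loss. Every discrete loss has a calibrated surrogate that is *polyhedral*, and it has been an open problem whether such surrogates always attain the least possible dimension. We show that they do not. For every $d$ we give a loss on at most $3d$ outcomes for which the least dimension of a calibrated convex surrogate is $d$, while that of a calibrated polyhedral surrogate is $\lfloor 3d/2\rfloor$. In particular, embedding dimension can exceed convex elicitation complexity by an arbitrarily large amount. The larger dimension is also needed by every convex surrogate with bounded minimizers that satisfies a linear regret bound. The proof represents losses as supergradients of a concave homogeneous function, as in the theory of local scoring rules.

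## 1. Introduction

Let $\mathcal Y$ be a finite set of outcomes, $\mathcal W$ the cone of nonnegative weight vectors $p=(p_y:y\in\mathcal Y)$, and $\mathcal P\subset\mathcal W$ the set of probability vectors. We write $x^+=\max(x,0)$ and $x^-=\max(-x,0)$. These operations, and inequalities, apply to vectors entrywise.

A *target loss* $\ell$ assigns a vector $\ell(r)\in\mathbb R_+^{\mathcal Y}$ to each of finitely many reports $r$. A *surrogate* of dimension $d$ is a map $L:\mathbb R^d\to\mathbb R_+^{\mathcal Y}$ with convex components $L_y$. It is *polyhedral* if each $L_y$ is a maximum of finitely many affine functions. Its *entropy* and *regret* are
$$H_L(p):=\inf_u\,p\cdot L(u),\qquad R_L(u,p):=p\cdot L(u)-H_L(p),$$
and $H_\ell$, $R_\ell$ are defined likewise. We say that $L$ has *bounded minimizers* if some compact set contains a minimizer of $p\cdot L$ for every $p$.

A *link* $\psi$ converts each prediction $u$ into a report. The pair $(L,\psi)$ is *calibrated* if, for each $p\in\mathcal P$, the regret $R_L(u,p)$ is bounded away from zero on the set where $R_\ell(\psi(u),p)>0$. It *indirectly elicits* $\ell$ if every $p\cdot L$ attains its infimum and $R_L(u,p)=0$ implies $R_\ell(\psi(u),p)=0$. It satisfies a *linear regret bound* if $R_\ell(\psi(u),p)\le C R_L(u,p)$ for some constant $C$, all $u$ and all $p\in\mathcal P$. A *square-root bound* has $\sqrt{R_L}$ on the right. Either bound implies calibration.

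Calibration is what makes minimization of a surrogate statistically consistent, and regret bounds transfer rates of convergence [Bartlett, Jordan and McAuliffe (2006)]. The dimension is the number of real functions that must be fitted. Ramaswamy and Agarwal (2016) called its least value among calibrated surrogates the *convex calibration dimension*. The analogue for indirect elicitation is the *convex elicitation complexity* [Finocchiaro, Frongillo and Waggoner (2021)]. See Zhang (2026a, 2026b) for recent bounds in multi-label problems.

Polyhedral surrogates have been natural candidates for attaining these minima. Ramaswamy, Tewari and Agarwal (2018) used one to obtain logarithmic dimension for classification with a reject option. Finocchiaro, Frongillo and Waggoner (2019, 2024) proved that every target loss is *embedded* by a polyhedral surrogate, meaning that its loss vectors are reproduced at finitely many predictions which are optimal for the same distributions. They also proved that every such embedding has a calibrated link. Calibrated polyhedral surrogates satisfy linear regret bounds [Frongillo and Waggoner (2021)].

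Finocchiaro, Frongillo and Waggoner (2020) studied the least dimension of an embedding, and showed that it equals one exactly when the convex elicitation complexity does. Their 2024 paper raises the possibility that the two quantities always agree, and asks how embedding dimension, polyhedral elicitation complexity and convex elicitation complexity are related. The lower bounds of the 2020 paper concern embeddings only. Those of Ramaswamy and Agarwal (2016) and Finocchiaro, Frongillo and Waggoner (2021) apply to all convex surrogates alike. None of them separates polyhedral from general convex surrogates.

We prove such a separation, with dimensions $\lfloor 3d/2\rfloor$ and $d$, for every $d\geq 2$. The obstruction is the linear regret bound itself, which can also hold for smooth surrogates [Cao, Bao, Feng and An (2025)].

Our use of homogeneous entropies follows Dawid, Lauritzen and Parry (2012). They treat a proper scoring rule as the gradient of a concave homogeneous entropy, use the symmetry of mixed derivatives to show that the vanishing of one derivative forces that of another, and build rules by adding local entropies. Here a nonsmooth argument, resembling the one from symmetry, forces certain directions in the prediction space to be constant. Additivity and homogeneity then let the resulting loss of one dimension accumulate over many blocks of outcomes.

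Section 2 expresses linear regret bounds in terms of the entropy, and Section 3 treats sums of losses. Section 4 constructs an example with six outcomes and its two surrogates. Section 5 proves the lower bound and ends with the main result, Theorem 5.4.

## 2. Homogeneous entropy functions

### 2.1. Supporting matrices

Let $U$ be a nonempty compact convex set, whose affine hull we identify with $\mathbb R^D$, and let the $L_y$ be finite convex functions on $\mathbb R^D$. Put $H(p):=\min_{u\in U}p\cdot L(u)$, and let $M(p)$ be the set of minimizers in $U$. Then $H$ is concave and $1$-homogeneous on $\mathcal W$, and $L(u)$ is a supergradient of $H$ at $p$ whenever $u\in M(p)$ [cf. McCarthy (1956), Hendrickson and Buehler (1971)]. By compactness we have Danskin's formula
$$\lim_{\varepsilon\downarrow0}\frac{H(p+\varepsilon q)-H(p)}{\varepsilon}=\min_{u\in M(p)}q\cdot L(u)\tag{1}$$
whenever $p+\varepsilon q\in\mathcal W$ for small $\varepsilon>0$.

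For $\mathcal Y_0\subseteq\mathcal Y$, write $L^0$ for the components of $L$ in $\mathcal Y_0$. Vectors on $\mathcal Y_0$ are extended by zero when necessary.

**Definition 2.1.** Let $p\in\mathcal P$ have support $\mathcal Y_0$. A linear map $G:\mathbb R^D\to\mathbb R^{\mathcal Y_0}$ is a *supporting matrix* at $p$ if its range is orthogonal to $p$ and, for some $u\in U$,
$$L^0(v)\ge L^0(u)+G(v-u)\qquad\text{for all }v\in U.\tag{2}$$

**Lemma 2.1.** *There is a constant $\Lambda$ such that every $p\in\mathcal P$ has a supporting matrix of norm at most $\Lambda$. For any supporting matrix $G$ at $p$:*

(i) *Inequality (2) holds for every $u\in M(p)$, with equality when $v\in M(p)$.*

(ii) *Each entry of $L^0(v)-L^0(u)-G(v-u)$ is then at most $\{p\cdot L(v)-H(p)\}/\min_{y\in\mathcal Y_0}p_y$.*

(iii) *If $q\in\mathcal W$ is supported in $\mathcal Y_0$ and orthogonal to the range of $G$, then $M(p)\subseteq M(q)$.*

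*Proof.* At $u\in M(p)$ there are subgradients $g_y\in\partial L_y(u)$ such that $\bar g=\sum_y p_yg_y$ satisfies $\bar g\cdot(v-u)\ge0$ on $U$. The rows $g_y-\bar g$ form a supporting matrix. They are uniformly bounded because the $L_y$ are Lipschitz near $U$.

Conversely, taking the inner product of (2) with $p$ shows that $u\in M(p)$. The remainder in (2) is nonnegative, and its inner product with $p$ is $p\cdot L(v)-H(p)$. This gives (ii) and equality on $M(p)$, after which $u$ can be replaced by any point of $M(p)$. For (iii), take the inner product of (2) with $q$. $\square$

### 2.2. Binary decisions and sharp entropies

A matrix $A$ with rows $a_1,\dots,a_m\in\mathbb R^{\mathcal Y}$ defines the target loss
$$\ell_A(r):=\sum_{i=1}^m\{r_ia_i^++(1-r_i)a_i^-\},\qquad r\in\{0,1\}^m .$$
The decision $r_i$ is *wrong* at $p$ if $r_i=1$ and $a_i\cdot p>0$, or if $r_i=0$ and $a_i\cdot p<0$. The regret of $r$ is the sum of $|a_i\cdot p|$ over its wrong decisions.

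**Definition 2.2.** For $c>0$, the pair $(U,L)$ is *$c$-sharp* for $A$ if
$$H(p+q)-H(p)-H(q)\ge c\min\{a\cdot p,\,-a\cdot q\}\tag{3}$$
for every row $a$ and all $p,q\in\mathcal W$ with $a\cdot p>0>a\cdot q$. We write $\nu(A)$ for the least dimension of $U$ among pairs that are $c$-sharp for some $c$. For the empty matrix, $\nu=0$.

Note that (3) forces $M(p)\cap M(q)=\varnothing$.

**Lemma 2.2.** *Let $L$ be a surrogate of dimension $d$ for $\ell_A$, with link $\psi$. Suppose that either*

(a) *$L$ has bounded minimizers and satisfies a linear regret bound, or*

(b) *$L$ is polyhedral and indirectly elicits $\ell_A$.*

*Then $d\ge\nu(A)$.*

*Proof.* In both cases there is a compact set $F$, containing a minimizer for every $p$, such that $R_\ell(\psi(u),p)\le CR_L(u,p)$ for $u\in F$ and $p\in\mathcal W$. In case (a) this is the hypothesis, extended by homogeneity.

In case (b) we follow Frongillo and Waggoner (2021). Every set of minimizers is a nonempty union of faces of one finite polyhedral subdivision, so $F$ can be taken finite. The polyhedral cones $\{p\in\mathcal W:R_L(v,p)=0\}$, $v\in F$, cover $\mathcal W$. On each cone, $R_L(u,\cdot)$ and $R_\ell(\psi(u),\cdot)$ are linear and nonnegative, and the second vanishes wherever the first does. Comparing them on the finitely many generators gives $C$.

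Let $U$ be the convex hull of $F$, and choose $u\in F$ minimizing $(p+q)\cdot L$. The left side of (3) equals $R_L(u,p)+R_L(u,q)$. The decision of $\psi(u)$ for the row $a$ is wrong at $p$ or at $q$. Hence (3) holds with $c=1/C$. $\square$

**Lemma 2.3.** *Suppose $(U,L)$ is $c$-sharp for $A$, $p\in\mathcal P$ has support $\mathcal Y_0$, and $a$ is a row, supported in $\mathcal Y_0$, with $a\cdot p=0$. Then there are $v,v'\in M(p)$ with $L^0(v')-L^0(v)=ca$.*

*Proof.* Let $\xi\in\mathbb R^{\mathcal Y_0}$ satisfy $a\cdot\xi>0$. Apply (3) to $p\pm\varepsilon\xi$, divide by $\varepsilon$ and use (1). This gives
$$\max_{M(p)}\xi\cdot L^0-\min_{M(p)}\xi\cdot L^0\ge c\,a\cdot\xi .$$
The same inequality is trivial when $a\cdot\xi\le0$. By Lemma 2.1(i), $L^0$ is affine on $M(p)$, so the set of differences $L^0(M(p))-L^0(M(p))$ is compact and convex. Its support function dominates that of the point $ca$, so it contains $ca$. $\square$

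## 3. Additive losses

Let $A$ and $B$ have disjoint outcome sets $\mathcal Y_0$ and $\mathcal Y_1$, and let $A\oplus B$ be their block diagonal sum. The entropy of $\ell_{A\oplus B}$ is the sum of the two homogeneous entropies. This is the additive construction of Dawid, Lauritzen and Parry (2012), for a graph consisting of two disjoint cliques.

Given surrogates for $A$ and $B$, we obtain one for $A\oplus B$ by making both predictions and charging each outcome the loss from its own block. Dimensions add, and so do regrets.

An arbitrary surrogate for $A\oplus B$ need not have this form. Sharpness, however, survives when the second block receives infinitesimal weight. The next lemma uses this to reserve $\nu(B)$ dimensions for that block.

**Lemma 3.1.** *Suppose $(U,L)$ is $c$-sharp for $A\oplus B$, and let $k=\nu(B)$. There is $\delta>0$ such that, for every $p\in\mathcal W$ supported in $\mathcal Y_0$, the set $M(p)$ contains a $k$-dimensional ball of radius $\delta$ on which $L^0$ is constant.*

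*Proof.* We may assume $k\geq1$. Call a nonempty compact convex set $Z\subseteq U$ *good* if the entropy of $(Z,L)$ satisfies (3), with the same $c$, for the rows belonging to $B$ and all weights on $\mathcal Y_0\cup\mathcal Y_1$. The set $U$ is good, and every good set has dimension at least $k$.

Let $Z$ be good and let $p$ be supported in $\mathcal Y_0$. The rows belonging to $B$ are orthogonal to $p$. Apply (3) on $Z$ to $p/2+\varepsilon q$ and $p/2+\varepsilon q'$, divide by $\varepsilon$ and use (1). We find that the set of minimizers of $p\cdot L$ on $Z$ is good.

Starting from $U$, perform this operation first with $p$ and then with each unit vector of $\mathcal Y_0$ in turn. The result is a good subset of $M(p)$ on which $L^0$ is constant.

It remains to find a radius that works for all good sets. Entropies depend continuously on $Z$ in the Hausdorff metric. By Blaschke's selection theorem, every sequence of good sets therefore has a subsequence converging to a good set. The limit contains $k+1$ affinely independent points. Nearby points of the approximating sets span simplices containing $k$-dimensional balls with radii bounded away from zero. Hence a common $\delta$ exists. $\square$

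## 4. An example with six outcomes

### 4.1. The target loss

From now on $A$ denotes the matrix
$$A=\begin{pmatrix}
0&-1&0&1&1&1\\
1&0&-1&1&3&4\\
1&2&0&-1&1&3\\
1&3&1&0&-1&0\\
0&4&1&1&0&-3\\
-1&1&1&3&1&0
\end{pmatrix}.$$
Its entries are written $a_i(y)$, with row and column indices taken modulo $6$. We have
$$a_{i-1}(i)<0=a_i(i)<a_{i+1}(i),$$
and the entries $a_{i-1}(i)$ are the only negative ones. Moreover,
$$\prod_i|a_{i-1}(i)|=3>2=\prod_i a_{i+1}(i).\tag{4}$$
Direct inspection gives the entrywise inequalities
$$\begin{aligned}
a_6+a_2&\ge3a_1^++|a_1|, & 2a_1+a_3&\ge a_2^+, & a_2+a_4&\ge a_3^++|a_1|,\\
a_3+a_5&\ge a_4^+, & a_4+a_6&\ge a_5^+, & a_5+3a_1&\ge a_6^+ .
\end{aligned}\tag{5}$$

**Lemma 4.1.** *For each $i$, the rows $a_i,a_{i+1}$ are linearly independent and are both orthogonal to some strictly positive probability vector $p^{(i)}$. These vectors satisfy $a_{i+1}\cdot p^{(i-1)}>0$ and $a_{i-1}\cdot p^{(i)}>0$.*

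*Proof.* Suppose $xa_i+za_{i+1}\ge0$. Columns $i$ and $i+1$ give $z\ge0$ and $x\le0$. Column $i+2$ then gives $z=0$, and column $i-1$ gives $x=0$. This proves independence, and Stiemke's theorem of the alternative supplies $p^{(i)}$.

By (5), a combination of $a_{i-1}$ and $a_{i+1}$ with positive coefficients dominates the nonzero vector $a_i^+$. Its inner products with $p^{(i-1)}$ and $p^{(i)}$ are therefore positive, which gives the last assertion. $\square$

### 4.2. A surrogate in the plane

Let $w_1,\dots,w_6$ be the consecutive vertices of a regular hexagon centered at the origin, so that $w_{i-1}+w_{i+1}=w_i$. Each $u\in\mathbb R^2$ lies in a sector spanned by some $w_i,w_{i+1}$. Write $u=\alpha_iw_i+\alpha_{i+1}w_{i+1}$, and set the other four $\alpha_j$ equal to zero. The functions $\alpha_j(u)$ are continuous and positively homogeneous.

Put $\tau_2=3$ and $\tau_i=1$ for $i\ne2$. Define the convex function $\varphi$ by $\varphi(0)=0$ and $\varphi'(s)=\min(s^+,1)$. For $b\in\mathbb R^6$ and $\gamma\in\mathbb R$, let
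$$f_{b,\gamma}(u):=\sum_{i=1}^6\{b_i\alpha_i+b_i^-(\alpha_i-\tau_i-1)^+\}+|\gamma|\{\varphi(s)-\alpha_2\},$$
where
$$s:=\alpha_2-1-\operatorname{sgn}(\gamma)\{\min(\alpha_1,2)-1\}.$$

Write $\theta=\varphi'(s)$. If $\alpha_2=0$, then $s\le0$ and $\theta=0$. If $\alpha_2\ge3$, then $\theta=1$. Let $\partial_i$ denote differentiation with respect to $\alpha_i$ within a sector having $w_i$ as an edge. For $\alpha_i<\tau_i+1$ we have
$$\partial_1f=b_1-\gamma\theta,\qquad \partial_2f=b_2-|\gamma|(1-\theta),\qquad \partial_if=b_i\quad(i\ge3).\tag{6}$$
For $\alpha_i>\tau_i+1$ we have $\partial_if=b_i^+$.

**Lemma 4.2.** *Suppose $\gamma\in\{0,b_1/3\}$ and*
$$b_{i-1}+b_{i+1}\ge b_i^++e_i\quad\text{for all }i,\qquad\text{where } e=(|\gamma|,\gamma,|\gamma|,0,0,0).\tag{7}$$
*Then $f=f_{b,\gamma}$ is convex.*

*Proof.* Within each sector $f$ is a sum of convex functions, except that the sector spanned by $w_1,w_2$ must be divided along $\alpha_1=2$. Across that line $\partial_1f$ changes from $b_1-\gamma\theta$ to $b_1^+$, which is no smaller. Thus $f$ is convex on every sector.

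By continuity it suffices to prove convexity on lines that avoid the origin and the six points $(\tau_i+1)w_i$. Since $w_{i-1}+w_{i+1}=w_i$, the jump in slope where such a line crosses the ray through $w_i$ is a positive multiple of
$$J_i:=\partial_{i-1}f+\partial_{i+1}f-\partial_if .$$
On every ray except the second, $\theta=0$, and (6) gives $J_i\ge b_{i-1}+b_{i+1}-b_i^+-e_i$. On the second ray,
$$J_2\ge(b_1+b_3-b_2^+-\gamma)+(1-\theta)(\gamma+|\gamma|).$$
All these quantities are nonnegative by (7). $\square$

Lowering a coordinate $\alpha_i>\tau_i+1$ to $\tau_i+1$ never increases $f_{b,\gamma}$. These functions are therefore bounded below, and every nonnegative combination of them has a minimizer in the compact set where $\alpha_i\le\tau_i+1$ for all $i$. We add constants without comment to make them nonnegative.

**Proposition 4.3.** *The loss $\ell_A$ has a two-dimensional surrogate with bounded minimizers, and a link, such that*
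$$R_L(u,p)\ge(a_i\cdot p)^2/5\tag{8}$$
*whenever $p\in\mathcal P$ and $\psi_i(u)$ is wrong at $p$.*

*Proof.* Let $L_y=f_{b,\gamma}$ with
$$b=(3a_1(y),a_2(y),\dots,a_6(y)),\qquad\gamma=a_1(y).$$
Condition (7) is exactly (5), so $L_y$ is convex. Put $\psi_i(u)=1$ if $\alpha_i(u)>\tau_i$, and $\psi_i(u)=0$ otherwise.

Suppose $\alpha_i(v)=\tau_i$. By (6), the derivative of $L$ at $v$ in direction $w_i$ is $\rho a_i$, where
$$\rho=3-\varphi'(\alpha_2(v)-1)\quad\text{if }i=1,\qquad\rho=1\quad\text{otherwise}.\tag{9}$$
The factor $\rho\ge1$ is the same for all outcomes. For $|t|\le1$, moving from $v$ to $v+tw_i$ changes only $\alpha_i$. Along this segment the derivative of each $L_y$ is $1$-Lipschitz, since $|\gamma|\le1$. Hence
$$p\cdot L(v+tw_i)\le p\cdot L(v)+t\rho\,(a_i\cdot p)+t^2/2,\qquad|t|\le1.\tag{10}$$

Now let $\psi_i(u)$ be wrong at $p$. If $a_i\cdot p>0$, then $u=v+t'w_i$ for such a point $v$ and some $t'>0$. If $a_i\cdot p<0$, then $u=v-t'w_i$ for such a point $v$ and some $t'\ge0$, because $\alpha_i(u+tw_i)\to\infty$ as $t\to\infty$. In both cases convexity gives $p\cdot L(u)\ge p\cdot L(v)$.

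The entries of $A$ are at most $4$ in absolute value, so we may take $t=-(a_i\cdot p)/4$ in (10). This yields $R_L(u,p)\ge\frac7{32}(a_i\cdot p)^2$. $\square$

### 4.3. A polyhedral surrogate in three dimensions

For a single row $a$, the weighted hinge loss
$$x\mapsto a^+(1+x)^++a^-(1-x)^+$$
has derivative $a$ on $(-1,1)$. With the decision $1$ taken exactly when $x>0$, a wrong decision therefore incurs surrogate regret at least $|a\cdot p|$.

**Proposition 4.4.** *The loss $\ell_A$ has a three-dimensional polyhedral surrogate, and a link, such that $R_L(u,p)\ge|a_i\cdot p|$ whenever $\psi_i(u)$ is wrong at $p$.*

*Proof.* On the first two coordinates use $f_{b,0}$ with $b=(3a_1(y)^+,a_2(y),\dots,a_6(y))$. Condition (7) follows from (5), so this function is convex, and it is piecewise linear. For $i\ne1$, define $\psi_i$ as before. The preceding argument applies with no quadratic term in (10), and we may take $|t|=1$. For $i=1$, add a hinge loss for $a_1$ in the third coordinate. $\square$

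## 5. Rigidity of sharp surrogates

The planar surrogate exploits the variation of $\rho$ in (9). We now show that a sharp surrogate has no such freedom unless it uses an extra dimension.

The reason is easiest to see for smooth $L$. Suppose $DL(u(s))w(s)=a$ along a curve, and that $L$ is affine along a segment through $u(s)$ in direction $w(s)$. Convexity gives $D^2L(w,\cdot)=0$. By symmetry of mixed derivatives, differentiating the first identity leaves $DL\,w'=0$. Thus $w$ is constant if $DL$ is injective. Lemma 5.2 below proves what we need without any differentiability.

Let $B$ be any matrix, possibly empty, and put $k=\nu(B)$. Let $\mathcal Y_0$ be the six outcomes of $A$. We shall derive a contradiction from the following condition.

**Condition 5.1.** The pair $(U,L)$ is $c$-sharp for $A\oplus B$, and $D=\dim U\le k+2$.

Let $\Sigma_i$ be the segment from $p^{(i-1)}$ to $p^{(i)}$. Every $p\in\Sigma_i$ has support $\mathcal Y_0$ and satisfies $a_i\cdot p=0$. The entries of such $p$ on $\mathcal Y_0$ are uniformly bounded away from zero.

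**Lemma 5.1.** *Under Condition 5.1, $D=k+2$. Every supporting matrix $G$ at $p\in\Sigma_i$ has rank two, its range contains $a_i$, and its kernel is the direction space of the ball in Lemma 3.1. Moreover, there is $\eta>0$ such that*
$$\|Gv\|\ge\eta\operatorname{dist}(v,\ker G)\qquad\text{for all }v\tag{11}$$
*holds for all such $G$ of norm at most $\Lambda$.*

*Proof.* The range contains $a_i$ by Lemmas 2.3 and 2.1(i). Suppose it were spanned by $a_i$. By Lemma 2.1(iii), all weights on $\mathcal Y_0$ orthogonal to $a_i$ would then share a minimizer. By Lemma 4.1, two such weights near $p^{(i)}$ have inner products of opposite signs with $a_{i+1}$. This contradicts sharpness, so the rank is at least two.

By Lemma 2.1(i), $G$ vanishes on the $k$-dimensional direction space of the ball. Since $D\le k+2$, the claims about dimension, rank and kernel follow.

The triples $(p,u,G)$ satisfying Definition 2.1, with $p$ in one of the six segments and $\|G\|\le\Lambda$, form a compact set. The second singular value of $G$ is continuous and positive on this set, which gives (11). $\square$

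Fix a supporting matrix $G^{(i)}$ at each $p^{(i)}$, of norm at most $\Lambda$.

**Lemma 5.2.** *Under Condition 5.1,*
$$\{v:G^{(i-1)}v=a_i\}=\{v:G^{(i)}v=a_i\}.$$

*Proof.* For an integer $N\geq1$ and $0\le j\le N$, put
$$q^j:=(1-j/N)\,p^{(i-1)}+(j/N)\,p^{(i)}.$$
Choose supporting matrices $G_j$ at $q^j$, of norm at most $\Lambda$, with $G_0=G^{(i-1)}$ and $G_N=G^{(i)}$. The set $W_j:=\{v:G_jv=a_i\}$ is an affine subspace of dimension $k$, by Lemma 5.1. Below, $C$ denotes constants independent of $j$ and $N$.

Let $T(v):=(p^{(i)}-p^{(i-1)})\cdot L(v)$, and let $u_j$ minimize $T$ over $M(q^j)$. For $v\in M(q^{j+1})$,
$$\begin{aligned}
q^j\cdot L(v)&=q^{j+1}\cdot L(v)-T(v)/N\\
&\le q^{j+1}\cdot L(u_j)-T(u_{j+1})/N=H(q^j)+\varepsilon_j,
\end{aligned}$$
where $\varepsilon_j:=\{T(u_j)-T(u_{j+1})\}/N$. In particular $\varepsilon_j\ge0$. The sum telescopes, and $T$ is bounded on $U$, so
$$\sum_{j<N}\varepsilon_j\le C/N.\tag{12}$$
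Lemma 2.1(ii) now gives
$$\|L^0(v')-L^0(v)-G_j(v'-v)\|\le C\varepsilon_j\qquad\text{for }v,v'\in M(q^{j+1}).\tag{13}$$

We apply (13) twice. First take $v,v'$ from Lemma 2.3. Then $w=(v'-v)/c$ lies in $W_{j+1}$, has norm at most $C$, and satisfies $\|G_jw-a_i\|\le C\varepsilon_j$. Next take $v,v'$ in the ball of Lemma 3.1. Its radius is fixed and its direction space is $\ker G_{j+1}$, so
$$\|G_jz\|\le C\varepsilon_j\|z\|\qquad\text{for }z\in\ker G_{j+1}.$$
Every $x\in W_{j+1}$ has the form $w+z$. Combining the two estimates with (11), we obtain
$$\operatorname{dist}(x,W_j)\le C\varepsilon_j(1+\|x\|)\qquad\text{for }x\in W_{j+1}.$$

Start from any $x\in W_N$ and project successively onto $W_{N-1},\dots,W_0$. By (12), the total displacement is at most $(1+\|x\|)(e^{C/N}-1)$. The subspaces $W_0$ and $W_N$ do not depend on $N$. Letting $N\to\infty$ shows that $W_N\subseteq W_0$, and they have the same dimension. $\square$

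The next argument multiplies inequalities around a cycle. It resembles the familiar proof that a twisted triangulation has no convex lifting [see De Loera, Rambau and Santos (2010)].

**Proposition 5.3.** *For every matrix $B$, we have $\nu(A\oplus B)\ge\nu(B)+3$.*

*Proof.* Assume Condition 5.1. By Lemma 5.2, the six matrices $G^{(i)}$ have a common kernel $K$. Identify $\mathbb R^D/K$ with $\mathbb R^2$, and regard the $G^{(i)}$ as maps on this plane. The same lemma gives vectors $z_i\in\mathbb R^2$ with
$$G^{(i-1)}z_i=G^{(i)}z_i=a_i .$$
Since $G^{(i)}$ sends $z_i,z_{i+1}$ to independent vectors, $\Delta_i:=\det(z_i,z_{i+1})$ is nonzero.

Fix $i$, and let $\lambda(v):=\det(z_i,\bar v)$, where $\bar v$ is the image of $v$ in the plane. Let $q\ge0$ be supported in $\mathcal Y_0$, with $a_i\cdot q=0$. Evaluating on the bases $z_i,z_{i+1}$ and $z_{i-1},z_i$ shows that
$$q\cdot G^{(i)}v=\frac{a_{i+1}\cdot q}{\Delta_i}\,\lambda(v),\qquad q\cdot G^{(i-1)}v=-\frac{a_{i-1}\cdot q}{\Delta_{i-1}}\,\lambda(v).$$

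By Lemma 2.3 applied to $a_{i+1}$, the functional $\lambda$ is not constant on $M(p^{(i)})$. We can therefore choose $u\in M(p^{(i-1)})$ and $u'\in M(p^{(i)})$ with $\lambda(u'-u)\ne0$. Adding the inequalities (2) at these two points gives $(G^{(i)}-G^{(i-1)})(u'-u)\ge0$. Consequently, for every $q$ as above,
$$\lambda(u'-u)\left\{\frac{a_{i+1}\cdot q}{\Delta_i}+\frac{a_{i-1}\cdot q}{\Delta_{i-1}}\right\}\ge0.\tag{14}$$

Take $q=p^{(i-1)}$ and then $q=p^{(i)}$. By Lemma 4.1, both $\Delta_i$ and $\Delta_{i-1}$ have the sign of $\lambda(u'-u)$. Now take $q$ to be the point mass at outcome $i$, which is permitted because $a_i(i)=0$. Then (14) becomes
$$a_{i+1}(i)\,|\Delta_{i-1}|\ge|a_{i-1}(i)|\,|\Delta_i| .$$
Multiplying over the six values of $i$ cancels the determinants and contradicts (4). $\square$

For $d\ge1$, let $B_d$ be the block diagonal sum of $\lfloor d/2\rfloor$ copies of $A$, together with the one-row matrix $(1,-1)$ when $d$ is odd. It has at most $3d$ rows and at most $3d$ columns.

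**Theorem 5.4.** *Let $\ell=\ell_{B_d}$.*

(i) *There is a surrogate of dimension $d$, with bounded minimizers, that satisfies a square-root regret bound. No surrogate of smaller dimension is calibrated for $\ell$ or indirectly elicits it.*

(ii) *There is a polyhedral surrogate of dimension $\lfloor3d/2\rfloor$ that satisfies a linear regret bound. No polyhedral surrogate of smaller dimension is calibrated for $\ell$, indirectly elicits it, or embeds it.*

(iii) *Every surrogate with bounded minimizers that satisfies a linear regret bound has dimension at least $\lfloor3d/2\rfloor$.*

*Proof.* For the constructions, use Proposition 4.3 or Proposition 4.4 on each copy of $A$, and the hinge loss on the remaining block, if any. Add these as in Section 3. By homogeneity, (8) remains true for weights of total mass at most one. The two surrogates therefore satisfy, respectively,
$$R_\ell\le3d\sqrt{5R_L}\qquad\text{and}\qquad R_\ell\le3d\,R_L .$$

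The one-row matrix has $\nu\ge1$, since a linear entropy cannot satisfy (3). Induction with Proposition 5.3 gives $\nu(B_d)\ge\lfloor3d/2\rfloor$. Lemma 2.2 now proves (iii), and the assertion in (ii) about indirect elicitation. A polyhedral surrogate attains its infima, so calibration implies indirect elicitation. An embedding has a calibrated link by Finocchiaro, Frongillo and Waggoner (2019, Theorem 2). This completes (ii).

For the lower bound in (i), Lemma 4.1 provides a strictly positive $p\in\mathcal P$ orthogonal to $d$ linearly independent rows of $B_d$. The feasible subspace bound of Ramaswamy and Agarwal (2016), specialized to strictly positive $p$, states that every calibrated surrogate has dimension at least the rank of the differences $\ell(r)-\ell(r')$ between reports optimal at $p$. That rank is at least $d$.

For indirect elicitation, let $u$ minimize $p\cdot L$, and form a matrix $G$ whose rows are subgradients $g_y\in\partial L_y(u)$ with $\sum_yp_yg_y=0$. Suppose one of the $d$ rows of $B_d$ just mentioned, say $a$, lies outside the range of $G$. Choose $\xi$ orthogonal to that range with $a\cdot\xi\ne0$. For small $\varepsilon$, the point $u$ minimizes both $(p\pm\varepsilon\xi)\cdot L$, and the link is wrong for one of them. Hence $G$ has rank at least $d$. $\square$

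## 6. Summary and discussion

The losses $\ell_{B_d}$ have convex calibration dimension and convex elicitation complexity $d$. Their polyhedral counterparts equal $\lfloor3d/2\rfloor$, and their embedding dimension is at least this large. The equality known in dimension one thus fails in every higher dimension, with an unbounded difference. Among surrogates with bounded minimizers, improving the square-root regret bound to a linear one forces the same increase in dimension.

We have not determined the largest possible gap. We do not know whether the ratio $3/2$ can be exceeded, or whether the least polyhedral dimension is bounded by any function of the convex calibration dimension. Nor have we removed the assumption of bounded minimizers from Theorem 5.4(iii). It holds automatically for polyhedral surrogates, so part (ii) is unconditional.
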